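# A greedy proof of the Westover–O'Sullivan bounds for pattern recognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Westover and O'Sullivan gave inner and outer bounds on the rates at which random patterns can be recognized when both the memory and the observation are compressed. We give a short, self-contained proof of both bounds. For the inner bound, the two encoders are built one after the other by the same greedy rule. The proof uses no random quantization codebooks, typical sequences, Markov lemma or channel simulation. For the outer bound, we reduce the original argument to Fano's inequality and two one-line identities.

## 1. The theorem

Fix a distribution $p(x,y)$ on finite alphabets. Logarithms are to base 2, and rates are nonnegative.

Patterns $\mathbf X(1),\dots,\mathbf X(M_c)$ are drawn independently from $\prod_{i=1}^n p(x_i)$. A label $W$ is drawn uniformly and independently of them. The pattern $\mathbf X=\mathbf X(W)$ passes through the memoryless channel $p(y|x)$ and produces $\mathbf Y$. A *code* consists of three maps, fixed before the patterns are drawn:

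- a memory encoder $f(\mathbf x,w)$ with at most $M_x$ values, which produces the database $D=(D_w)_{w\le M_c}$, where $D_w=f(\mathbf X(w),w)$;
- a sensory encoder $\phi(\mathbf y)$ with at most $M_y$ values;
- a classifier $\hat W=g(\phi(\mathbf Y),D)$.

Its error probability is $P_e=\Pr\{\hat W\ne W\}$. A triple $(R_c,R_x,R_y)$ is *achievable* if, for every $\varepsilon>0$ and all large $n$, some code has
$$M_c\ge 2^{nR_c},\qquad M_x\le 2^{nR_x},\qquad M_y\le 2^{nR_y},\qquad P_e<\varepsilon .$$
Let $\mathcal R$ be the set of achievable triples.

In [1] the classifier must first estimate the memory index $D_W$ and then convert it to a label, and a mistake at either stage counts as an error. Both stages consult the database, as in the code of [1, App. A]. Our code meets this extra requirement, and our converse does not assume it.

For finite-valued $U,V$ jointly distributed with $(X,Y)\sim p$, put
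$$J(U,V)=I(U;V)-I(U;V\mid X,Y),$$
and consider the triples satisfying
$$R_x\ge I(U;X),\qquad R_y\ge I(V;Y) \tag{1}$$
and $R_c\le J(U,V)$. The region $\mathcal R_{\rm out}$ is the union of these sets over all pairs satisfying the two Markov chains $U-X-Y$ and $X-Y-V$. The region $\mathcal R_{\rm in}$ is the union over pairs satisfying $U-X-Y-V$, for which $J(U,V)=I(U;V)$.

**Theorem 1** (Westover and O'Sullivan [1, §VI]).

**(a)** *If $U-X-Y-V$, (1) holds and $R_c<I(U;V)$, then $(R_c,R_x,R_y)$ is achievable.*

**(b)** *If $(R_c,R_x,R_y)$ is achievable, then for every $\delta>0$ there are finite-valued $U,V$ with $U-X-Y$ and $X-Y-V$ such that (1) holds and $R_c\le J(U,V)+\delta$.*

*Since $R_c=0$ is trivially achievable, it follows that*
$$\overline{\mathcal R_{\rm in}}\subseteq\overline{\mathcal R}\subseteq\overline{\mathcal R_{\rm out}}.$$

The inclusions are printed in [1] without closure bars, but they must be read with the usual convention that rate regions are closed. Without it the inner bound is false (Section 5). The converse proof in [1] discards a vanishing Fano term, so it establishes exactly (b). We do not address whether $\mathcal R_{\rm out}$ is already closed.

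## 2. Previous proofs and what is new

**The original proof.** The inner bound in [1] uses two random codebooks, strong typicality and six error events. The hard step is to show that two separately chosen codewords are jointly typical. For this, a uniform version of the Berger–Tung Markov lemma is quoted and applied twice. The outer bound occupies three appendices.

**The route through hypothesis testing.** Pichler, Piantanida and Matz [3] showed that the problem is equivalent to distributed testing against independence. The inner bound then follows from Han's coding theorem [2, Cor. 6], which also rests on typical sequences. Among related results, Tuncel [4] characterized the case of an uncompressed observation. Pichler [5] recently evaluated the convexified inner bound for the doubly symmetric binary source.

**General one-shot methods.** Several techniques avoid the Markov lemma in neighbouring problems: channel simulation [6], stochastic encoders with Jensen's inequality [7], the likelihood encoder with soft covering [8], and the Poisson matching lemma [9]. They are the natural candidates for a short proof of (a), although I know of no written adaptation to this problem. Each constructs a random ensemble of encoders, controls the distribution that the ensemble induces, and then extracts a code.

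**What is new.** The contribution is the proof of (a) in Section 3. It needs no ensemble of encoders and no information about the output distribution of either encoder.

We start with the ideal test channels and replace them by quantizers *one at a time*. When the memory encoder is chosen, the sensory side is still an ideal channel, so false matches are easy to count. The sensory encoder is then chosen to preserve the success probability of the whole recognizer. Both replacements use one greedy lemma, proved in a paragraph. The only asymptotic tool is the weak law of large numbers.

The ingredients have classical sources. Threshold decoding is due to Feinstein [10] and Shannon [11], and greedy code construction also appears in [10]. The inequality in Lemma 2 is a variant of the standard rate–distortion bound, usually proved by random coding [12, §9.3]. Using a conditional failure probability as a distortion measure goes back to Wyner [13]; see also Verdú [14]. To my knowledge, their combination below is new.

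The proof of (b) keeps the auxiliary variables of [1]. It is a shorter version of their argument, and I claim no new idea for it.

## 3. The inner bound

Discard letters of probability zero. For any pair of finite-valued random variables, write
$$L(a,b)=\frac{p(a,b)}{p(a)p(b)}.$$

### Replacing a channel by a quantizer

**Lemma 2.** *Let $(X,U)$ be finite-valued, let $s(x,u)\in[0,1]$ be any score, let $M\ge1$ be an integer, and let $\gamma>0$. There is a map $f:\mathcal X\to\mathcal U$ with at most $M$ values such that*
$$\mathbb E\,s(X,f(X))\ \ge\ \mathbb E\,s(X,U)-\Pr\{L(X,U)>\gamma M\}-\gamma .$$

*Proof.* Start with a constant map $f$. For the current $f$, let
$$\Delta(x,u)=\max\{s(x,u)-s(x,f(x)),\,0\}.$$
While some $u$ has $\sum_xp(x)\Delta(x,u)>1/M$, pick such a $u$ and reset $f(x)=u$ wherever $\Delta(x,u)>0$.

Each step adds at most one value to $f$ and raises $\mathbb E\,s(X,f(X))\in[0,1]$ by more than $1/M$. So the process stops after at most $M-1$ steps. The final $f$ has at most $M$ values and satisfies $\sum_xp(x)\Delta(x,u)\le1/M$ for every $u$. Splitting according to whether $L(x,u)>\gamma M$ gives
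$$
\begin{aligned}
\mathbb E\,s(X,U)-\mathbb E\,s(X,f(X))&\le\sum_{x,u}p(x,u)\Delta(x,u)\\
&\le\Pr\{L(X,U)>\gamma M\}+\gamma M\sum_up(u)\sum_xp(x)\Delta(x,u).
\end{aligned}
$$
The last term is at most $\gamma$. ∎

### The code

Let $\mathbf U$ and $\mathbf V$ be obtained from $\mathbf X$ and $\mathbf Y$, respectively, through arbitrary finite-output channels, each with its own independent noise.

**Proposition 3.** *For all positive integers $M_c,M_x,M_y$ and all $\gamma>0$, some code has $P_e\le\alpha_c+\alpha_x+\alpha_y+3\gamma$, where*
$$
\begin{aligned}
\alpha_c&=\Pr\{L(\mathbf U,\mathbf V)<M_c/\gamma\},\\
\alpha_x&=\Pr\{L(\mathbf X,\mathbf U)>\gamma M_x\},\\
\alpha_y&=\Pr\{L(\mathbf Y,\mathbf V)>\gamma M_y\}.
\end{aligned}
$$

*Proof.* Say that $\mathbf u$ *matches* $\mathbf v$ if $L(\mathbf u,\mathbf v)\ge M_c/\gamma$, that is, if $p(\mathbf v)\le(\gamma/M_c)\,p(\mathbf v|\mathbf u)$. Summing over such $\mathbf v$ gives
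$$\Pr\{\mathbf u\text{ matches }\mathbf V\}\le\gamma/M_c\qquad\text{for every fixed }\mathbf u. \tag{2}$$

*Memory encoder.* Apply Lemma 2 to $(\mathbf X,\mathbf U)$ with $M=M_x$ and
$$s(\mathbf x,\mathbf u)=\Pr\{\mathbf u\text{ matches }\mathbf V\mid\mathbf X=\mathbf x\}.$$
Since $\mathbf U-\mathbf X-\mathbf V$ is a Markov chain, $\mathbb E\,s(\mathbf X,\mathbf U)=1-\alpha_c$. We obtain a map $f$ with at most $M_x$ values and
$$\Pr\{f(\mathbf X)\text{ matches }\mathbf V\}\ge1-\alpha_c-\alpha_x-\gamma .$$
Store $D_w=f(\mathbf X(w))$.

*Classifier.* Let $g(\mathbf v,D)$ be the least $w$ such that $D_w$ matches $\mathbf v$, or $1$ if there is none. Given $W$, the variable $\mathbf V$ still has law $p(\mathbf v)$ and is independent of the entries $D_w$ with $w\ne W$. By (2), the probability that any of these entries matches $\mathbf V$ is at most $\gamma$. Hence
$$\Pr\{g(\mathbf V,D)=W\}\ge1-\alpha_c-\alpha_x-2\gamma. \tag{3}$$

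*Sensory encoder.* Apply Lemma 2 to $(\mathbf Y,\mathbf V)$ with $M=M_y$ and
$$s(\mathbf y,\mathbf v)=\Pr\{g(\mathbf v,D)=W\mid\mathbf Y=\mathbf y\}.$$
Since $\mathbf V-\mathbf Y-(W,D)$ is a Markov chain, $\mathbb E\,s(\mathbf Y,\mathbf V)$ is the left side of (3). We obtain a map $\phi$ with at most $M_y$ values and
$$\Pr\{g(\phi(\mathbf Y),D)=W\}\ge1-\alpha_c-\alpha_x-\alpha_y-3\gamma. \qquad ∎$$

This classifier has the two-stage form required in [1]. The first stage outputs $D_{\hat W}$. The second returns the least label with that stored value, which is $\hat W$ by the definition of $g$. If $\hat W=W$, both stages are correct.

### Proof of Theorem 1(a)

Choose $\theta\in(0,1)$ with $R_c<\theta I(U;V)$. By data processing, $I(U;X)$ and $I(V;Y)$ are at least $I(U;V)>0$. So (1) gives $R_x>\theta I(U;X)$ and $R_y>\theta I(V;Y)$.

Generate $\mathbf U$ and $\mathbf V$ by applying $p(u|x)$ and $p(v|y)$ letter by letter to the first $\lfloor\theta n\rfloor$ coordinates. Each $\log L$ is then a sum of i.i.d. terms. By the weak law of large numbers,
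$$\tfrac1n\big(\log L(\mathbf U,\mathbf V),\ \log L(\mathbf X,\mathbf U),\ \log L(\mathbf Y,\mathbf V)\big)\ \longrightarrow\ \theta\,\big(I(U;V),\ I(U;X),\ I(V;Y)\big)$$
in probability. Take $M_c=\lceil2^{nR_c}\rceil$, $M_x=\lfloor2^{nR_x}\rfloor$, $M_y=\lfloor2^{nR_y}\rfloor$ and $\gamma=1/n$. Every term in the bound of Proposition 3 tends to zero. ∎

## 4. The outer bound

We use two identities. First, expanding into entropies gives
$$I(U;V)-I(U;V|Z)=I(U;Z)+I(V;Z)-I(U,V;Z).$$
Taking $Z=(X,Y)$, we see that whenever $U-X-Y$ and $X-Y-V$,
$$I(U;V)-I(U;V\mid X,Y)=I(U;X)+I(V;Y)-I(U,V;X,Y). \tag{4}$$

Second, let $\mathbf Z=(Z_1,\dots,Z_n)$ be i.i.d., let $C$ be finite-valued, and let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else. With $Z^{i-1}=(Z_1,\dots,Z_{i-1})$, the chain rule gives
$$I(C;\mathbf Z)=\sum_{i=1}^n\big[H(Z_i)-H(Z_i\mid C,Z^{i-1})\big]=n\,I(C,Z^{T-1},T;\,Z_T). \tag{5}$$

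### Proof of Theorem 1(b)

Take any code, and put $A=(W,D_W)=(W,f(\mathbf X,W))$ and $B=\phi(\mathbf Y)$. The label $W$ is independent of $D$. Given $W$, the entries of $D$ other than $D_W$ are independent of $(\mathbf X,\mathbf Y)$. Fano's inequality and these two facts give
$$(1-P_e)\log M_c-1\le I(W;B,D)=I(W;B\mid D)\le I(W,D;B)=I(A;B). \tag{6}$$

Define
$$(X,Y)=(X_T,Y_T),\qquad U=(A,X^{T-1},T),\qquad V=(B,Y^{T-1},T).$$
The pairs $(X_i,Y_i)$ are i.i.d. with law $p$ and independent of $(W,T)$, so $(X,Y)\sim p$.

The variable $U$ is a function of $(W,\mathbf X,T)$, and given this triple $Y_T$ has law $p(\cdot\,|X_T)$. Hence $U-X-Y$. Likewise, $V$ is a function of $(\mathbf Y,T)$, and given this pair $X_T$ has law $p(\cdot\,|Y_T)$. Hence $X-Y-V$.

Three applications of (5) give
$$
\begin{aligned}
nI(U;X)&=I(A;\mathbf X)=I(D_W;\mathbf X\mid W)\le\log M_x,\\
nI(V;Y)&=I(B;\mathbf Y)\le\log M_y,\\
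nI(U,V;X,Y)&=I(A,B;\mathbf X,\mathbf Y).
\end{aligned}
$$
Identity (4) applies to $(U,V,X,Y)$. It also applies to $(A,B,\mathbf X,\mathbf Y)$, since $A-\mathbf X-\mathbf Y$ and $\mathbf X-\mathbf Y-B$. As $B$ is a function of $\mathbf Y$, we conclude that
$$nJ(U,V)=I(A;B)-I(A;B\mid\mathbf X,\mathbf Y)=I(A;B).$$

For a code as in the definition of achievability, (1) therefore holds, and (6) gives $J(U,V)\ge(1-\varepsilon)R_c-1/n$. Choose $\varepsilon<1$ and $n$ so that $\varepsilon R_c+1/n\le\delta$. ∎

This completes the proof of Theorem 1.

## 5. Remarks

**The strict inequality in (a) is necessary.** Let $X=Y=U=V$ be a fair bit, so that $(1,1,1)\in\mathcal R_{\rm in}$. Labels with identical patterns receive the same answer from the classifier. The success probability is therefore at most the expected number of distinct patterns divided by $M_c$, which is
$$\frac1{M_c}\sum_{w=1}^{M_c}(1-2^{-n})^{w-1}.$$
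This decreases in $M_c$. For $M_c\ge2^n$ it is at most $1-(1-2^{-n})^{2^n}$, which tends to $1-1/e$. Thus $(1,1,1)\notin\mathcal R$.

**The convex hull.** Take finitely many chains $U_j-X-Y-V_j$ with weights $t_j\ge0$ summing to $1$. In the proof of (a), use the $j$th pair of test channels on its own block of $\lfloor\theta t_jn\rfloor$ coordinates. The three mutual informations are replaced by their weighted averages. This recovers the known strengthening $\operatorname{conv}\mathcal R_{\rm in}\subseteq\overline{\mathcal R}$ (see [3]).

**General alphabets.** The greedy process stops because the score is bounded, so it does not need finite alphabets. Section 3 therefore holds on standard Borel alphabets whenever $I(U;X)$ and $I(V;Y)$ are finite. Replace sums by integrals, and let $L$ be the density of the joint law with respect to the product of its marginals. For (2), set $L(\mathbf u,\cdot)=0$ on the null set of $\mathbf u$ where $\int L(\mathbf u,\mathbf v)\,dP_{\mathbf V}(\mathbf v)\ne1$.

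In particular, for jointly Gaussian $X,Y$ with correlation $\rho$, Gaussian test channels achieve every
$$R_c<-\tfrac12\log\!\big(1-\rho^2(1-2^{-2R_x})(1-2^{-2R_y})\big).$$
This expression is computed in [1, §IX], but the coding proof given there covers only finite alphabets.
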